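\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{rema}{\medskip\noindent{\bf Remark: }}{\medskip}
\newenvironment{demo}[1][Proof]{\noindent{\bf #1: }}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\mnts}{\mathit{mnts}}

\title{\bf A short proof that the modulus of a knot detects the unknot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}

Langevin and O'Hara proved that the conformal modulus of a non-trivial knot is bounded below by a positive constant. We give a short proof, valid for all tame knots, with the explicit bound $\log(1+\sqrt2)$. One point of the knot is sent to infinity. If the modulus is below the bound, a vector field then drives the whole complement away from the knot, so that the knot group is cyclic. The jump and the explosion of the measure of acyclicity follow, with explicit estimates.

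\tableofcontents

\medskip
\noindent{\bf keywords:} knot, modulus, zone, conformal, distance function.

\section{Introduction.}

In 1949 and 1950 F\'ary \cite{Fa} and Milnor \cite{Mi} showed that knotting has a geometric price: a knotted curve turns through at least $4\pi$, twice as much as a circle. A conformally invariant statement of the same kind came in 1994, when Freedman, He and Wang \cite{F-H-W} found such a gap for O'Hara's energy.

In 2004 Langevin and O'Hara \cite{La-Oh} obtained a gap for a quantity which involves no derivatives. The \emph{modulus} $\rho(K)$ of a knot $K$ measures the thickest region between two round spheres that $K$ crosses four times. Their theorem \cite[\S7.1]{La-Oh} says that there is a constant $a>0$ with $\rho(K)>a$ for every non-trivial knot. It is the reason why their \emph{measure of acyclicity} detects the unknot. Their proof determines the tangencies of a maximal zone and traps the knot near a circle. It then builds inscribed polygons at smaller and smaller scales, with control of their angles, until the thickness of the knot is reached. We know of no other proof. For non-split two-component links, the sharp bound $2\log(1+\sqrt2)$ is due to Langevin and Moniot \cite{La-Mo}.

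Here we prove that
$$\rho(K)\ge\log(1+\sqrt2)$$
for every non-trivial tame knot, so that any $a<\log(1+\sqrt2)$ will do. No maximal zone and no induction on scales are needed. We do use one classical theorem which \cite{La-Oh} does not: a tame knot with infinite cyclic group is trivial. We do not claim that the constant is sharp.

Deforming a space along a vector field which increases a distance function is the method of Grove and Shiohama \cite{Gr-Sh}. Gromov and Pansu \cite[Chapter 1 and Appendix A]{Gr} used nearest points to restrict the topology of sets of small distortion. The closest work in method is that of Blatt, Gilsbach, Reiter and von der Mosel \cite{B-G-R-M}, who compare knot groups by means of such a flow under a local bound on the distortion. Distortion is defined by arc-length, whereas the modulus sees only four points at a time. Our contribution is Lemma \ref{key}, which obtains the required directions from the modulus, and the choice of a point of the knot as $\infty$, which makes the flow available at all scales at once.

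\medskip
Section 2 contains the definitions and the whole proof of the theorem. Section 3 draws the consequences for the measure of acyclicity. An independent appendix treats the energy $E_{|\sin\theta|}$, for which \cite{La-Oh} also proves a jump and an explosion property. No result of \cite{La-Oh} is assumed.

\medskip
We write $S^3=\R^3\cup\{\infty\}$, and count planes as spheres and half-spaces as balls. A knot is a tame simple closed curve in $S^3$. This includes all smooth and all polygonal knots.

\section{Zones and the modulus of a knot.}

\subsection{Zones crossed four times.}

\begin{defi}\rm (\cite[\S7.1]{La-Oh})
(1) Two disjoint closed round balls $B_1,B_2\subset S^3$ determine a \emph{zone} $Z$, the closure of $S^3\setminus(B_1\cup B_2)$. A M\"obius transformation takes $Z$ to a shell $\{R_1\le|x|\le R_2\}$, and the \emph{modulus} of $Z$ is $\rho(Z)=\log(R_2/R_1)$.

\smallskip
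(2) The zone is \emph{non-trivial} for a knot $K$ if it contains four arcs of $K$ with disjoint interiors, each joining $\partial B_1$ to $\partial B_2$.

\smallskip
(3) The \emph{modulus} $\rho(K)$ is the supremum of $\rho(Z)$ over the non-trivial zones, and is $0$ if there are none. It is a M\"obius invariant of $K$.
\end{defi}

\begin{rema}
(1) If four points in cyclic order on $K$ lie alternately in $B_1$ and $B_2$, then $Z$ is non-trivial. Indeed, each of the four arcs between them has a subarc crossing $Z$.

\smallskip
(2) If $B_1$ has radius $R$, and $B_2$ is a half-space at distance $D>R$ from the center of $B_1$, then
\begin{equation}\label{cosh}
\cosh\rho(Z)=D/R .
\end{equation}
To see this, take $\partial B_2=\{x_1=0\}$ and let the center be $(D,0,0)$. Put $m=\sqrt{D^2-R^2}$ and $e=(m,0,0)$. An inversion centered at $e$ makes the level sets of $|x+e|/|x-e|$ concentric spheres, with radii proportional to the levels. The level of $\partial B_2$ is $1$. On $\partial B_1$ we have $|x\pm e|^2=2x_1(D\pm m)$, so its level is $(D+m)/R$. Thus $\rho(Z)=\log((D+m)/R)$, which is (\ref{cosh}).
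\end{rema}

\subsection{The lower bound for non-trivial knots.}

\begin{theo}\label{main}
Every non-trivial knot $K$ satisfies $\rho(K)\ge\log(1+\sqrt2)$.
\end{theo}

By M\"obius invariance we may assume that $\infty\in K$. Then $K\setminus\{\infty\}$ is the image of a proper embedding $g:\R\to\R^3$, and $\Omega=S^3\setminus K$ is an open subset of $\R^3$. For $p\in\R^3$, let $h(p)$ be the Euclidean distance from $p$ to $g(\R)$. Let $N(p)$ be the set of points of $g(\R)$ nearest to $p$. It is compact and non-empty.

\begin{lemm}\label{key}
Suppose that $0<\varepsilon<1$ and $\cosh\rho(K)<\sqrt{2/(1+\varepsilon)}$. Then for each $p\in\Omega$ there is a unit vector $u$ such that
\begin{equation}\label{acute}
\langle u,q-p\rangle>\varepsilon\,h(p)\qquad\text{for all } q\in N(p).
\end{equation}
\end{lemm}

\begin{demo}
After a similarity, $p=0$ and $h(p)=1$. Put $u(t)=g(t)/|g(t)|$ and $T=g^{-1}(N(p))$, a compact subset of $\R$. Suppose that no $u(t)$ satisfies (\ref{acute}). Then $\R$ is the union of the two sets
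\begin{align*}
A_-&=\{t:\ \langle u(t),g(s)\rangle\le\varepsilon\ \text{ for some } s\in T \text{ with } s\le t\},\\
A_+&=\{t:\ \langle u(t),g(s)\rangle\le\varepsilon\ \text{ for some } s\in T \text{ with } s\ge t\}.
\end{align*}
Both are closed, since $T$ is compact. Neither is empty, since a number below $\min T$ can only lie in $A_+$, and a number above $\max T$ only in $A_-$. As $\R$ is connected, they have a common point $t$.

Writing $u=u(t)$, we obtain $s_-\le t\le s_+$ with $s_\pm\in T$ and $\langle u,g(s_\pm)\rangle\le\varepsilon$. Consider the balls
$$B_1=\{x:\ |x+u|\le\sqrt{2+2\varepsilon}\},\qquad B_2=\{x:\ \langle u,x\rangle\ge1\}\cup\{\infty\}.$$
They are disjoint, because $B_2$ is at distance $2$ from $-u$. The points $g(s_\pm)$ lie in $B_1$, because $|g(s_\pm)|=1$. The point $g(t)$ lies in $B_2$, because $\langle u,g(t)\rangle=|g(t)|\ge1$. Hence
$$g(s_-),\quad g(t),\quad g(s_+),\quad\infty$$
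are in cyclic order on $K$ and lie alternately in $B_1$ and $B_2$. The zone $Z$ between these balls is therefore non-trivial. By (\ref{cosh}), $\cosh\rho(Z)=2/\sqrt{2+2\varepsilon}$, which contradicts the hypothesis.
\end{demo}

\begin{demo}[Proof of Theorem \ref{main}]
Suppose that $\rho(K)<\log(1+\sqrt2)$, that is, $\cosh\rho(K)<\sqrt2$. Then the Lemma applies for some $\varepsilon>0$. We show that $K$ is trivial.

For fixed $u$, condition (\ref{acute}) is open in $p$. Indeed, if $p_n\to p$ and $q_n\in N(p_n)$, then a subsequence of $(q_n)$ converges to a point of $N(p)$. Patching the vectors $-u$ with a partition of unity, we get a smooth vector field $X$ on $\Omega$ such that
$$|X|\le1,\qquad \langle X(p),p-q\rangle\ge\varepsilon\,h(p)\quad\text{for all } q\in N(p).$$
Along a trajectory $p(t)$ of $X$, the function $h(p(t))$ is Lipschitz. Let $t$ be a point where it is differentiable, and let $q\in N(p(t))$. The function $s\mapsto|p(s)-q|-h(p(s))$ has its minimum $0$ at $s=t$, so
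$$\frac{d}{dt}\,h(p(t))=\frac{\langle X(p(t)),p(t)-q\rangle}{h(p(t))}\ge\varepsilon .$$
Thus trajectories have bounded speed and move away from $K$. The flow $\varphi_t$ of $X$ is therefore defined on $\Omega$ for all $t\ge0$, and
\begin{equation}\label{escape}
h(\varphi_t(p))\ge h(p)+\varepsilon t .
\end{equation}

Since $K$ is tame, $\infty$ has an open neighborhood $U\subset S^3$ such that the pair $(U,U\cap K)$ is homeomorphic to $(\R^3,\text{a straight line})$. In particular $\pi_1(U\setminus K)\cong\mathbb Z$. The set $S^3\setminus U$ is compact in $\R^3$, so $h\le M$ on it for some $M>0$. Hence
$$\{h>M\}\subset U\setminus K .$$
By (\ref{escape}) we can choose a base point $b$ with $h(b)>M$. Put $\tau=M/\varepsilon$, and let $\sigma$ be the path $\varphi_t(b)$, $0\le t\le\tau$. The flow deforms any loop $\gamma$ in $\Omega$ based at $b$ into the loop $\sigma\cdot(\varphi_\tau\circ\gamma)\cdot\sigma^{-1}$, which lies in $\{h>M\}$ by (\ref{escape}). So $\pi_1(U\setminus K)\to\pi_1(\Omega)$ is onto, and $\pi_1(\Omega)$ is cyclic. It is infinite, because $H_1(\Omega)\cong\mathbb Z$.

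The unknotting theorem of Papakyriakopoulos (\cite{Pa}; see \cite[Theorem 4.B.1]{Ro}) states that a tame knot in $S^3$ whose complement has infinite cyclic fundamental group is trivial. Hence $K$ is trivial.
\end{demo}

\section{The measure of acyclicity.}

In this section $K\subset\R^3$ is of class $C^1$. We give the spheres $S(c,r)$, with center $c$ and radius $r$, the classical M\"obius invariant measure $d\Sigma=r^{-4}\,dc\,dr$ (see \cite{Sa}). Each sphere is counted once; counting oriented spheres doubles all the measures below. By Sard's theorem, almost every sphere $\Sigma$ is transverse to $K$, and so meets it in an even number $2n(\Sigma)$ of points. Following \cite[\S6]{La-Oh}, put
$$\mnts_1(K)=\int_{\{n\ge2\}}d\Sigma,\qquad \mnts(K)=\int\binom{n(\Sigma)}2\,d\Sigma .$$
The second quantity is the \emph{measure of acyclicity}. Clearly $\mnts\ge\mnts_1$.

The two arguments below follow the plan of \cite[\S\S7.2--7.3]{La-Oh}, with the estimates made explicit.

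\subsection{The jump for non-trivial knots.}

\begin{prop}\label{volume}
We have $\mnts_1(K)\ge v(\rho(K))$, where
$$v(\rho)=\frac{4\pi}3\left(2\log\cosh\frac\rho2-\tanh^2\frac\rho2\right).$$
The function $v$ increases from $0$ to $\infty$ on $[0,\infty)$.
\end{prop}

\begin{demo}
Let $Z$ be a non-trivial zone of modulus $\rho$. A sphere in the interior of $Z$ which separates the two boundary spheres meets $K$ at least four times. To measure the set of these spheres, we may take $Z=\{R_1\le|x|\le R_2\}$. They are then the spheres $S(c,r)$ with $|c|<\min\{r-R_1,R_2-r\}$. Substitute $t=1-R_1/r$ on the first half of $[R_1,R_2]$, and $t=R_2/r-1$ on the second half. The measure is
$$\frac{4\pi}3\int_{R_1}^{R_2}\min\{r-R_1,R_2-r\}^3\,\frac{dr}{r^4}
=\frac{4\pi}3\int_0^{\tanh(\rho/2)}\frac{2t^3}{1-t^2}\,dt=v(\rho).$$
It remains to take the supremum over $Z$.
\end{demo}

\begin{rema}
The number $v(\rho)$ is the volume of a causal diamond in de Sitter space, and is known in that setting \cite{Gi-So}.
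\end{rema}

Together with Theorem \ref{main}, this gives:

\begin{coro}
If $K$ is non-trivial, then
$$\mnts(K)\ge\mnts_1(K)\ge\frac{4\pi}3\left(\log\frac{1+\sqrt2}2-3+2\sqrt2\right)>0.069 .$$
\end{coro}

\subsection{The explosion near singular knots.}

\begin{theo}
Let $K$ have length $1$. Suppose that $x,y\in K$ divide it into two arcs of length at least $\delta>0$, and that $|x-y|\le\eta<1$. Then
$$\mnts(K)\ge\min\left\{v\Big(\log\frac1{\sqrt\eta}\Big),\ \frac{\pi\delta}{2\sqrt\eta}-\frac{21\pi}2\right\}.$$
For fixed $\delta$ the right side tends to $\infty$ as $\eta\to0$. Being scale invariant, $\mnts$ is therefore an energy functional for knots in the sense of {\rm\cite[\S3.1]{La-Oh}}.
\end{theo}

\begin{demo}
Put $R=\sqrt\eta$. If both arcs leave the closed ball $B(x,R)$, then the zone $\{z:\eta\le|z-x|\le R\}$ is non-trivial, and Proposition \ref{volume} gives the first bound.

Otherwise one of the arcs, $A$, lies in $B(x,R)$. Let $f$ parametrize $A$ by arc-length. The map $(s,\omega)\mapsto f(s)+r\omega$, with $\omega\in S^2$, has Jacobian $r^2|\langle f'(s),\omega\rangle|$. So the area formula gives
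$$\int_{\R^3}\#\big(A\cap S(c,r)\big)\,dc=2\pi r^2\,{\rm length}(A)\ge2\pi r^2\delta .$$
For $r\le2R$, only centers in $B(x,3R)$ contribute, and this ball has volume $36\pi R^3$. Since $\binom n2\ge n-1\ge\frac12\#(A\cap\Sigma)-1$, we get
$$\mnts(K)\ge\int_R^{2R}\big(\pi r^2\delta-36\pi R^3\big)\frac{dr}{r^4}=\frac{\pi\delta}{2R}-\frac{21\pi}2 ,$$
which is the second bound.
\end{demo}

\section{Appendix.}

\subsection{The energy $E_{|\sin\theta|}$.}

Let $K$ be a $C^2$ knot in $\R^3$ of length $1$, parametrized by arc-length by $f:\R/\mathbb Z\to\R^3$. For distinct points $x=f(s)$ and $y=f(t)$, put $w=(y-x)/|y-x|$. Let $\theta$ be the angle between $f'(s)$ and $f^*=2\langle f'(t),w\rangle w-f'(t)$. The energy is
$$E_{|\sin\theta|}(K)=\int V(f(s))\,ds,\qquad V(x)=\int\frac{|\sin\theta|}{|x-y|^2}\,dt .$$

Its jump, which \cite[\S5.2]{La-Oh} credits to X.-S.~Lin, already has a short proof, which we recall. We have $|\sin\theta|\ge|\det(f'(s),f^*,w)|=|\det(f'(s),f'(t),w)|$. The double integral of the last expression divided by $|x-y|^2$ is $4\pi$ times the average crossing number of $K$ (see \cite{F-H-W}). Hence $E_{|\sin\theta|}(K)\ge12\pi$ if $K$ is non-trivial.

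The explosion is proved in \cite[\S5.2]{La-Oh} for knots of length $1$ and bounded curvature, by means of degenerate solid tori. We keep their description of $V$ as the length of a projection, and estimate this length from three points.

\begin{prop}
Suppose that $|f''|\le k$ and $0<\delta\le\frac12$, and put $\ell=\min\{\delta/2,1/k\}$. If $|f(0)-f(\delta)|\le\eta\le\ell/10$, then
$$E_{|\sin\theta|}(K)\ge\frac1{\sqrt2}\log\frac{\ell}{10\eta}-\frac1{10}.$$
\end{prop}

\begin{demo}
Fix $x=f(s)$ with $0\le s\le\ell/10$. Let $I(z)=(z-x)/|z-x|^2$, and let $P$ be the orthogonal projection onto $f'(s)^\perp$. The derivative of $I(f(t))$ is $-f^*/|x-y|^2$. So $V(x)$ is the length of the curve $PI(K\setminus\{x\})$.

The arc $A=f([\delta-\ell,\delta+\ell])$ does not contain $x$. Let $y=f(t)$, with $|t-\delta|\le\ell$, be a point of $A$ nearest to $x$, and put $h=|x-y|$. Then $h\le s+\eta\le\ell/5$. Taylor's formula and $k\ell\le1$ give
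$$|t-\delta|\le2|y-f(\delta)|\le4(s+\eta)\le4\ell/5 .$$
Hence $f(t\pm h)\in A$, and $f'(t)$ is orthogonal to $w$.

Put $y_\pm=y\pm hf'(t)$. The two vectors $I(y)-I(y_\pm)=(w\mp f'(t))/(2h)$ are orthogonal and have length $1/(\sqrt2\,h)$. Any orthonormal pair $e_1,e_2$ satisfies $|Pe_1|^2+|Pe_2|^2\ge1$, so the lengths of the projections of these two vectors add up to at least $1/(\sqrt2\,h)$.

The points $f(t\pm h)$ and $y_\pm$ are within $kh^2/2$ of each other, and at distance at least $h$ from $x$. Since $|I(z)-I(z')|=|z-z'|/(|z-x||z'-x|)$, their images under $I$ are within $k/2$ of each other. The curve $PI(A)$ passes in order through the images of $f(t-h)$, $y$ and $f(t+h)$. Therefore
$$V(f(s))\ge\frac1{\sqrt2\,h}-k\ge\frac1{\sqrt2\,(s+\eta)}-k .$$
Integrating over $0\le s\le\ell/10$ gives the result.
\end{demo}

\end{document}
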